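# Convergence and stability of the Levin–Sidi transformation of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $d^{(m)}$ transformation of Levin and Sidi accelerates slowly convergent series whose terms contain $m$ asymptotic components with unknown frequencies and exponents. It has been in use since 1981. Its convergence and stability are well understood for $m=1$, while for $m\ge2$ the question has remained open.

We answer it for the two basic classes of series. For logarithmic series and geometrically spaced partial sums, the transformation is stable uniformly in the number of unknowns. Its diagonals converge faster than any power of the number of terms, provided that the real parts of the exponents differ by less than $1$. For Fourier series of piecewise-smooth functions, the same diagonal rate holds almost everywhere, with no condition on the exponents. With consecutive partial sums, the columns for an oscillatory series are stable if the real parts of the exponents differ by less than $2$, but the diagonals can diverge exponentially, even for $\sum\cos(r\theta)/r$. Both thresholds are sharp.

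## 1. Introduction

Suppose that a slowly convergent series $S=\sum_{r\ge1}a_r$ is to be evaluated from finitely many partial sums
$$S_R=\sum_{r<R}a_r .$$
Two kinds of series are especially common:

1. *Oscillatory series*, where $a_r$ behaves like a sum of $m$ terms $\zeta^rr^{\gamma}$ with $|\zeta|=1$. The Fourier series of a piecewise-smooth function is the main example.
2. *Logarithmic series*, where $a_r$ behaves like a sum of $m$ terms $r^\gamma(\log r)^s$.

When the numbers $\zeta,\gamma$ are known, linear extrapolation can be used. The $d^{(m)}$ transformation [5, 4] needs none of them. It models the remainder by the $m$ differences $a_R,\Delta a_R,\dots,\Delta^{m-1}a_R$, each multiplied by $n$ powers of $1/R$, and fits this model to $mn+1$ partial sums. One may then increase the first index with $n$ fixed (a *column*, or Process I), or increase $n$ with the first index fixed (a *diagonal*, or Process II). The matrix of the fit depends on the data, so even its invertibility is unclear. This leads to the question: *for $m\ge2$, do these approximations exist, are they stable, and do they converge?*

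For $m=1$, which is essentially Levin's transformation, Sidi has developed a detailed theory [9, 10, 12]. For general $m$ he proved error bounds which contain the stability constant as an unknown factor [8]. He also analyzed two linear models in which all frequencies and exponents are supplied in advance: columns and diagonals in the logarithmic case [11], and columns in the oscillatory case [13]. These are the closest results to ours. We know of no corresponding theorem for the $d^{(m)}$ transformation itself.

Our results, valid for every $m$, are the following. The *spread* of a series is the largest difference between the real parts of its exponents.

1. For oscillatory series of spread less than $2$, the columns are eventually defined and stable. They improve the order of convergence by $R^{-2n}$ (Theorem 3.1). Existence can fail at spread $2$ (Example 3.2).
2. With consecutive partial sums, the diagonals of $d^{(2)}$ diverge exponentially for $\sum\cos(r\theta)/r$ whenever $0<\theta<1/14$ (Theorem 3.4).
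3. For logarithmic series of spread less than $1$ and geometric sampling, the transformation is defined and stable uniformly in $n$, once the first index is large. Both columns and diagonals converge, the latter faster than any power (Theorem 4.2). Stability can fail at spread $1$ (Example 4.3).
4. For Fourier series of arbitrary spread and geometric sampling, the diagonals converge almost everywhere, faster than any power (Theorem 4.5).

Thus *diagonal convergence is false for consecutive sampling, and geometric sampling restores it.*

Section 2 describes the transformation and the two classes of series. Sections 3 and 4 treat the two sampling schemes. Two auxiliary estimates are proved in the appendices.

### 1.1. Notation

- $\Delta a_r=a_{r+1}-a_r$, and $T_R=S-S_R$ is the remainder.
- For a formal power series $g(t)$, we write $g_K(t)$ for its terms of degree less than $K$.
- $C,c$ are positive constants which may change from line to line. They never depend on $n$ unless $n$ has been fixed.
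- $\mu$ is normalized Lebesgue measure on $[0,2\pi)$, and $\imath=\sqrt{-1}$.

## 2. The transformation

**Algorithm 2.1** (Levin and Sidi). Fix integers $m\ge 1$ and $\rho_0,\dots,\rho_{m-1}$. Let $n\ge1$ and $N=mn$, and choose positive integers $R_0<\dots<R_N$, called the nodes.

1. Form the row vectors $\varphi(r)=\big(r^{\rho_k}\Delta^ka_r\big)_{k=0}^{m-1}$.
2. Find a number $d$ and column vectors $\beta_j\in\mathbb C^m$ such that
$$S_{R_l}=d+\varphi(R_l)\sum_{j=0}^{n-1}\beta_jR_l^{-j},\qquad l=0,\dots,N.\tag{2.1}$$
3. Take $d$ as the approximation to $S$.

Let $V_n$ be the space of sequences $\varphi(r)p(1/r)$, where $p$ is a vector polynomial of degree less than $n$. If (2.1) is nonsingular, then $d=\sum\lambda_lS_{R_l}$, where the weights $\lambda_l$ have sum $1$ and annihilate $V_n$ on the nodes. Therefore
$$S-d=\sum_{l=0}^N\lambda_l\big(T_{R_l}-v(R_l)\big)\qquad\text{for every }v\in V_n.\tag{2.2}$$
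As usual, *stability* means that $\Gamma=\sum|\lambda_l|$ stays bounded.

Whether or not (2.1) is singular, some nonzero vector $(q_l)$ annihilates $V_n$ on the nodes. Every solution of (2.1) then satisfies
$$(S-d)\sum q_l=\sum q_lT_{R_l}.\tag{2.3}$$

**Definition 2.2.** A series is *oscillatory* if it has a complete asymptotic expansion
$$a_r\sim\sum_{i=1}^m\zeta_i^r\sum_{k\ge0}\alpha_{ik}r^{\gamma_i-k},\qquad\alpha_{i0}\neq0,\quad\operatorname{Re}\gamma_i<0,\tag{2.4}$$
with distinct $\zeta_i\ne1$ on the unit circle. In this case we take $\rho_k=0$.

A series is *logarithmic* if
$$a_r\sim\sum_i\sum_{k\ge0}r^{\gamma_i-k}\pi_{ik}(\log r),\qquad\operatorname{Re}\gamma_i<-1,\tag{2.5}$$
with distinct $\gamma_i$ and polynomials $\pi_{ik}$ satisfying $\deg\pi_{ik}\le\deg\pi_{i0}=m_i-1$, where $\sum m_i=m$. In this case we take $\rho_k=k+1$.

In both cases put $\gamma=\max\operatorname{Re}\gamma_i$ and $\mathrm{sp}=\gamma-\min\operatorname{Re}\gamma_i$.

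We collect the leading components in a row vector $E(r)$ of length $m$. In the oscillatory case its entries are $\zeta_i^rr^{\gamma_i}$. In the logarithmic case they are $r^{\gamma_i+1}(\log r)^s$ for $0\le s<m_i$. In the latter case $E(r)=E(1)r^A$, where $A$ is a constant matrix with eigenvalues $\gamma_i+1$.

Part (2) of the next lemma is the remainder expansion of Levin and Sidi [5]. We include its short proof for our two classes.

**Lemma 2.3.** *For a series of either class:*

1. *$\varphi(r)\sim E(r)U(1/r)$ for a formal matrix series $U$ with $U(0)$ invertible. In particular, $|\varphi(r)|\asymp|E(r)|$ for large $r$.*
2. *There is a formal vector series $g$ such that, for every $K$,*
$$T_r=\varphi(r)g_K(1/r)+O\big(|E(r)|r^{-K}\big).$$

*Proof.* Complete expansions may be differenced term by term. For a constant vector $b$, the expansion of $\Delta(E(r)r^{-k}b)$ begins with
$$E(r)r^{-k}\operatorname{diag}(\zeta_i-1)\,b\qquad\text{or}\qquad E(r)r^{-k-1}(A-k)\,b,\tag{2.6}$$
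according to the class.

In the oscillatory case this gives $U(0)=\big(\alpha_{i0}(\zeta_i-1)^k\big)_{i,k}$, an invertible Vandermonde matrix. In the logarithmic case, write the leading part of $a_r$ as $r^{-1}E(r)h$. The $k$-th column of $U(0)$ is $(A-1)\cdots(A-k)h$. Since $\deg\pi_{i0}=m_i-1$, no nonzero polynomial in $r\,d/dr$ of degree less than $m$ annihilates $E(r)h$. Hence these columns are independent, which proves (1).

The matrices in (2.6) are invertible for all $k\ge0$. So the equation $\Delta\big(E(r)b(1/r)\big)\sim-a_r$ has a formal power series solution $b$. Truncating it at a high order and summing from $r$ to infinity, we get $T_r\sim E(r)b(1/r)$. Take $g=U^{-1}b$. ∎

## 3. Accuracy analysis: equally spaced nodes

Throughout this section the series is oscillatory.

### 3.1. The columns

On a short window of indices, a change of unknowns turns (2.1) into a perturbed confluent Vandermonde system. The exponent $2n$ below comes from a known cancellation: the neglected terms vary smoothly with the index, so a difference of high order nearly annihilates them. See [9, 13], and Batenkov and Yomdin [1] for the same effect in locating a jump.

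**Theorem 3.1.** *Let $\mathrm{sp}<2$. Fix $n$, and fix an integer $\kappa\ge1$ such that $1,\zeta_1^\kappa,\dots,\zeta_m^\kappa$ are distinct. Let $R_l=R+\kappa l$. Then (2.1) is nonsingular for all large $R$. As $R\to\infty$,*
$$\sum_l\lambda_lz^l\to\prod_{i=1}^m\Big(\frac{z-\zeta_i^\kappa}{1-\zeta_i^\kappa}\Big)^n,\qquad S-d=O\big(R^{\gamma-2n}\big).$$

*Proof.* Write $r=R+x$ with $0\le x\le\kappa N$. Since $1/r-1/R=O(R^{-2})$, Lemma 2.3 gives
$$\varphi(r)U_2(1/R)^{-1}=E(r)+O(R^{\gamma-2}).$$
For $1\le i\le m$ and $0\le s<n$, multiply the $i$-th entry of the left side by
$$\zeta_i^{-R}R^{-\gamma_i}(R-R^2/r)^s.$$
This amounts to an invertible change of the unknowns $\beta_j$. As $R-R^2/r=Rx/r$, the resulting elements of $V_n$ are
$$x^s\zeta_i^x+O\big(R^{-1}+R^{\mathrm{sp}-2}\big).$$

The matrix of the system therefore tends to a nonsingular confluent Vandermonde matrix, with a simple node at $1$ and $n$-fold nodes at the $\zeta_i^\kappa$. This proves nonsingularity. The limit of $\sum\lambda_lz^l$ has degree at most $N$, equals $1$ at $z=1$, and has an $n$-fold zero at each $\zeta_i^\kappa$. These properties determine it.

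Now let $p$ be the Taylor polynomial of degree $n-1$ of $g_{2n}$ at the point $1/R$. On the nodes we have $g_{2n}(1/r)-p(1/r)=O(R^{-2n})$. Thus $T_r-\varphi(r)p(1/r)=O(R^{\gamma-2n})$, and (2.2) gives the error bound. ∎

**Example 3.2.** The threshold $2$ is sharp. Let $u_r=1/r$ for odd $r$, and $u_r=(r^2-1)^{-1/2}$ for even $r$. Put $b_r=\imath^ru_r$ and $a_r=-\sum_{s\ge r}b_s$. Both $b$ and $a$ satisfy (2.4) with $m=2$ and
$$(\zeta_1,\gamma_1)=(\imath,-1),\qquad(\zeta_2,\gamma_2)=(-\imath,-3).$$
For $n=\kappa=1$, the determinant of (2.1) is $b_Rb_{R+2}-b_{R+1}^2$. It vanishes for every odd $R$.

### 3.2. The diagonals

Let $a_r=\cos(r\theta)/r$ with $0<\theta<1/14$. This series has $m=2$ and spread $0$, so all its columns converge. Fix $R\ge1$ and use the nodes $R,R+1,\dots,R+2n$. We shall construct an annihilating vector and compare the two sums in (2.3).

Put
$$W(z)=1-2z\cos\theta+z^2,\qquad I[F]=\frac12\Big(\int_0^{e^{\imath\theta}}+\int_0^{e^{-\imath\theta}}\Big)F(z)\frac{dz}z.$$
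Then $a_r=I[z^r]$ and $T_r=I[z^r/(1-z)]$. We set $z=e^s$ and integrate along the real axis from $s=-\infty$ to $-\theta$, and then along the quarter circles $|s|=\theta$ to $\pm\imath\theta$. On these paths,
$$(1-z)^2\le W(z)\le1-z/2\ \ \text{(real part)},\qquad|W(z)|\le4\theta^2\ \ \text{(arcs)}.\tag{3.1}$$

**Lemma 3.3.** *For large $n$ there is a real polynomial $L(z)=z^2+b_1z+b_0$, with $b_1=O(n^{-1})$ and $b_0=O(n^{-2})$, which has the following property. If*
$$u(z)=z^RW(z)^{n-1}L(z)=\sum_{r=R}^{R+2n}u_rz^r,$$
*then the vector $q_r=r^{n-1}u_r$ annihilates $V_n$.*

*Proof.* The space $r^{n-1}V_n$ is spanned by $r^sa_r$ and $r^sa_{r+1}$ with $0\le s<n$. By polynomial division, it lies in the span of $a_r$, $a_{r+1}$ and the sequences $r^se^{\pm\imath r\theta}$ with $0\le s\le n-2$. The vector $(u_r)$ annihilates the last group, because $W^{n-1}$ divides $u$. It remains to ensure that $I[u]=I[zu]=0$.

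Let $\nu=2n\cos\theta$. The substitution $z=y/\nu$, together with (3.1) and dominated convergence, gives
$$I[z^{R+k}W^{n-1}]=\nu^{-R-k}\big((R+k-1)!+o(1)\big),\qquad 0\le k\le3.$$
The two conditions thus form a real linear system for $\nu^2b_0$ and $\nu b_1$ with convergent coefficients. Its limiting determinant is $(R-1)!\,(R+1)!-R!^2\ne0$. ∎

**Theorem 3.4.** *Let $a_r=\cos(r\theta)/r$ with $0<\theta<1/14$, let $m=2$, and let $R_l=R+l$ with $R$ fixed. For all large $n$, either (2.1) has no solution, or every solution satisfies*
$$|S-d|\ge c\,(14\theta)^{-n}.$$

*Proof.* Take $q$ from Lemma 3.3. The sum $\sum q_r$ is the $(n-1)$-st derivative of $u(e^s)$ at $s=0$. On the full circle $|s|=\theta$ we have $|W(e^s)|\le4\theta^2e^{2\theta}\le5\theta^2$. By Cauchy's estimate,
$$\Big|\sum q_r\Big|\le C\,(n-1)!\,(5\theta)^n.\tag{3.2}$$

Let $k(s)=1/(1-e^s)$, and integrate by parts $n-1$ times. There are no boundary terms, since $u(e^s)$ decays at $-\infty$ and has zeros of order at least $n-1$ at $\pm\imath\theta$. We get
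$$\sum q_rT_r=\frac{(-1)^{n-1}}2\sum_\pm\int_{-\infty}^{\pm\imath\theta}u(e^s)\,k^{(n-1)}(s)\,ds .$$
Here
$$k^{(n-1)}(s)=(n-1)!\sum_{j\in\mathbb Z}(2\pi\imath j-s)^{-n}.$$
For real $s<0$ this also equals $\sum_{r\ge1}r^{n-1}e^{rs}$, which is positive.

Choose $H$ so that $L(z)\ge z^2/2$ for $z\ge H/n$. The path splits into three parts.

- The arcs contribute $O\big((n-1)!\,(4\theta)^n\big)$, by (3.1).
- The part $s\le-\log(n/H)$ contributes $O\big((n-1)!\,(\log(n/H))^{2-n}\big)$.
- On the remaining real segment the integrand is positive. On $[-1.1,-1]$ we have $W\ge(1-e^{-1})^2>0.399$, and $k^{(n-1)}\ge\frac12(n-1)!\,1.1^{-n}$ for large $n$. This part contributes at least $c\,(n-1)!\,0.36^n$.

As $4\theta<0.36$, the last part dominates. Hence $|\sum q_rT_r|\ge c\,(n-1)!\,0.36^n$. The result follows from (2.3), (3.2) and $0.36/5>1/14$. ∎

## 4. Accuracy analysis: geometric nodes

Fix $\sigma>1$ and $B\ge0$. We call the nodes *geometric* if
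$$|R_l-R\sigma^l|\le B,\qquad l=0,1,\dots,\tag{4.1}$$
for some real $R>0$. Sidi's rule $R_{l+1}=\lfloor\sigma R_l\rfloor$ [12], started at a large index, satisfies this with $B=1/(\sigma-1)$. Constants in this section may depend on the series, on $\sigma$ and on $B$.

### 4.1. Logarithmic series

We compare (2.1) with the model system in which the exponents are known, whose stability was studied in [11]. The difficulty is that the size of the system grows while the perturbation at the first nodes stays fixed. We therefore use a weighted norm in which each unknown has a noticeable effect on only a bounded number of equations. This is provided by Lemma A.1.

**Lemma 4.1.** *Let the series be logarithmic with $\mathrm{sp}<1$, and let the numbers $\sigma^{\gamma_i}$ be distinct (which is automatic for real exponents). There is $R_*$ such that, for all $R\ge R_*$ and all $n\ge1$, the system (2.1) is nonsingular and*
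$$|\lambda_l|\le Ce^{-c(N-l)^2}.$$

*Proof.* We proceed in four steps.

1. *Change of unknowns.* Put $\mathbf e=E(1)$ and fix $0<\delta<1-\mathrm{sp}$. By Lemma 2.3,
$$\varphi(r)U(0)^{-1}r^{-A}=\mathbf e+O\big(|E(r)|\,r^{-1}\|r^{-A}\|\big)=\mathbf e+O(r^{-\delta}).$$
Write $R_l=R\sigma^l(1+\eta_l)$, so that $(l+1)|\eta_l|\le C/R$. Multiply the $l$-th equation of (2.1) by $(R_l/R)^{n-1}$, and set $b_j=R^{A+j-n+1}U(0)\beta_{n-1-j}$. The right side becomes
$$\tilde y_l=(1+\eta_l)^{n-1}\sigma^{l(n-1)}d+\sum_{j=0}^{n-1}(\mathbf e+\varepsilon_l)(1+\eta_l)^{A+j}\sigma^{l(A+j)}b_j,$$
where $|\varepsilon_l|\le CR^{-\delta}$.

2. *The model.* Let $y_l$ be the same expression with $\eta_l=\varepsilon_l=0$. It has the form $\sum_z\pi_z(l)z^l$ with polynomials $\pi_z$. The block $b_j$ supplies the numbers $z=\sigma^{\gamma_i+1+j}$, with multiplicities $m_i$. We list them as $z_{mj},\dots,z_{mj+m-1}$. The unknown $d$ supplies $z_N=\sigma^{n-1}$.

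   With $\tau=\sigma^{1/m}$ we have $|z_p|\asymp\tau^p$. Different pairs $(i,j)$ give different numbers, because $\mathrm{sp}<1$ and the $\sigma^{\gamma_i}$ are distinct. All of them are smaller than $z_N$ in modulus, because $\gamma<-1$. The ratios of distinct $z$'s belong to a set which does not depend on $n$ and does not accumulate at $1$. Thus Lemma A.1 applies uniformly in $n$.

   Let $w_l$ be the weights of that lemma, and put $\|y\|=\max_{l\le N}|y_l|/w_l$. Up to powers of $\log\sigma$, the entries of $\sigma^{l(A+j)}b_j$ are the coefficients of the polynomials $k\mapsto\pi_z(l+k)z^l$. These coefficients are bounded in terms of the values at $k=0,\dots,m-1$. Consequently
$$\big|\sigma^{l(A+j)}b_j\big|\le Ce^{-c(l-mj)^2}w_l\|y\|,\qquad\sigma^{l(n-1)}|d|\le Ce^{-c(l-N)^2}w_l\|y\|.\tag{4.2}$$

3. *The perturbation.* Count $d$ as the term $j=n$. For large $R$, (4.2) gives
$$|\tilde y_l-y_l|\le Cw_l\|y\|\sum_{j=0}^ne^{-c(l-mj)^2}\big(|\varepsilon_l|+(j+1)|\eta_l|\big)e^{j|\eta_l|}.$$
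Since $j\le l+|l-mj|$, the sum is $O(R^{-\delta})$, uniformly in $l$ and $n$. So $\|y\|\le2\|\tilde y\|$ for $R\ge R_*$. If $\tilde y=0$, then $y=0$ and all the unknowns vanish by (4.2). The system is therefore nonsingular.

4. *The weights.* The number $\lambda_l$ is the value of $d$ when the left side of (2.1) is the $l$-th unit vector. In that case $\|\tilde y\|=(1+\eta_l)^{n-1}z_N^l/w_l$. Applying (4.2) at the index $N$, we obtain
$$|\lambda_l|\le C(1+\eta_l)^{n-1}\,\tau^{(N-l)/2}\prod_{p=l}^{N-1}\Big|\frac{z_p}{z_N}\Big|.$$
Here $|z_p/z_N|\le C\tau^{p-N}$. Also $(1+\eta_l)^{n-1}\le Ce^{N-l}$, because $n\le l+(N-l)$. The bound follows. ∎

**Theorem 4.2.** *Under the assumptions of Lemma 4.1, we have $\Gamma\le C$ for all $R\ge R_*$ and all $n$. For every $K$ there is $C_K$ such that, for all $R\ge R_*$ and $n\ge K$,*
$$|S-d|\le C_K\,R_N^{\gamma+1-K}(\log R_N)^{m-1}.$$
*In particular, the $n$-th column has error $O(R^{\gamma+1-n}\log^{m-1}R)$. Each diagonal with $R\ge R_*$ converges faster than any power of $1/R_N$.*

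*Proof.* Stability is immediate from Lemma 4.1. Use (2.2) with $v(r)=\varphi(r)g_K(1/r)$. By Lemma 2.3,
$$|T_{R_l}-v(R_l)|\le C_K\,R_N^{\gamma+1-K}(\log R_N)^{m-1}\sigma^{(N-l)(K-\gamma-1)}.$$
The last factor is summable against $e^{-c(N-l)^2}$. ∎

**Example 4.3.** The threshold $1$ is sharp. Let
$$a_r=r^{-2}+\alpha r^{-3+\imath\omega},\qquad\omega=\frac\pi{\log2},\qquad\alpha=\frac3{5(1-\imath\omega)}.$$
Take $m=2$, $n=1$ and $R_l=2^lR$ with $R=4^k$. Then $R_l^{\imath\omega}=(-1)^l$. As $k\to\infty$, the two entries of $\varphi$ satisfy, for $l=0,1,2$,
$$R\,\varphi_0(R_l)\to2^{-l},\qquad R^2(\varphi_1+2\varphi_0)(R_l)\to4^{-l}\big(3-\tfrac35(-1)^l\big)=3\cdot2^{-l}-\tfrac35 .$$
So there are elements $v\in V_1$ which tend to $1$ on the nodes. Since $\sum\lambda_l(1-v(R_l))=1$, we have $\Gamma\to\infty$, with the convention that $\Gamma=\infty$ for a singular system.

### 4.2. Fourier series

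Let $c_r$ have an expansion (2.4), where now $\zeta_i=1$ is allowed, and let $a_r=c_re^{\imath rx}$. This series is oscillatory for all but $m$ values of $x\in[0,2\pi)$. Integration by parts shows that this covers the Fourier coefficients of every piecewise-$C^\infty$ function with $m$ singular points, at each of which the function or some derivative jumps. The spread is arbitrary.

Fix geometric nodes with $R$ so large that $R_{l+1}\ge\sqrt\sigma R_l$ and $(c_r,\dots,c_{r+m-1})\ne0$ for all $r\ge R_0$. This is possible by Lemma 2.3.

The space $e^{-\imath rx}V_n$ is spanned by the sequences $r^{-j}c_{r+k}$ with $0\le j<n$ and $0\le k<m$. It does not depend on $x$. Choose any nonzero vector $(q_l)$ which annihilates it on the nodes, and put
$$d_n(x)=\frac1{Q_n(x)}\sum_{l=0}^Nq_le^{-\imath R_lx}S_{R_l}(x),\qquad Q_n(x)=\sum_{l=0}^Nq_le^{-\imath R_lx}.\tag{4.3}$$
This is the rational form of the transformation [14]. It is defined for all but finitely many $x$. By (2.3), it equals $d$ at each of these points where (2.1) is solvable.

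We bound the numerator of the error from above everywhere, and the denominator from below outside a small set. This is the scheme of Nuttall's theorem on Padé approximants [7].

**Lemma 4.4.** *Fix $x$ for which the series is oscillatory. For all $n>K$ there is $v\in V_n$ such that*
$$\sup_{l\ge0}|T_{R_l}-v(R_l)|\le C_K(x)\,\sigma^{-Kn}.$$

*Proof.* Put $t_l=1/R_l$. The vectors $\varphi(R_l)$ are nonzero. So by Lemma 2.3 we can write
$$T_{R_l}-\varphi(R_l)g_K(t_l)=\varphi(R_l)\,t_l^Kh_l,\qquad|h_l|\le C_K(x).$$
Let $L=n-K$, and let $P$ be the vector polynomial of degree less than $L$ with $P(t_l)=h_l$ for $l<L$.

For $0\le t\le t_L$, the $l$-th Lagrange basis polynomial has modulus at most
$$\prod_{j<L,\ j\ne l}\frac{t_j}{|t_j-t_l|}\le\prod_{k\ge1}\frac1{1-\sigma^{-k/2}}\ \prod_{k=1}^{L-1-l}\frac1{\sigma^{k/2}-1}.$$
The sum of these bounds over $l$ is bounded independently of $L$. Hence $|P|\le C_K(x)$ on $[0,t_L]$.

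Take $v(r)=\varphi(r)\big(g_K(1/r)+r^{-K}P(1/r)\big)$. The difference $T_{R_l}-v(R_l)$ vanishes for $l<L$, and is at most $C_K(x)\,t_L^K$ in modulus for $l\ge L$. ∎

**Theorem 4.5.** *For almost every $x$ and every $p>0$,*
$$S(x)-d_n(x)=O\big(R_N^{-p}\big),\qquad n\to\infty .$$

*Proof.* Normalize $\max|q_l|=1$. By Lemma B.2, applied to $Q_n(-x)$, we have $|Q_n(x)|\ge e^{-CN}$ outside a set of measure at most $CN^{-2}$. By the Borel–Cantelli lemma, for almost every $x$ this inequality holds for all large $n$.

The vector $(q_le^{-\imath R_lx})$ annihilates $V_n$. Thus (4.3) and Lemma 4.4 give
$$|S(x)-d_n(x)|\le(N+1)\,e^{CN}\,C_K(x)\,\sigma^{-Kn}.$$
Here $N=mn$ and $R_N=O(\sigma^{mn})$, while $K$ is arbitrary. ∎

## 5. Discussion

The behaviour of the transformation depends on both the sampling and the spread. Theorem 3.4 concerns exact arithmetic, so the failure it describes cannot be cured by higher precision. Theorems 4.2 and 4.5 show that geometric sampling gives diagonal convergence without any analyticity assumption.

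Several cases lie outside our results. We have not treated series with factorial terms, or series which mix oscillatory and logarithmic components. For oscillatory series we used $\rho_k=0$, and not the variant of [12] which takes $\rho_k=k+1$ for every series. Finally, Theorem 4.5 asserts convergence only, and gives no uniform bound on $\Gamma$.

## Appendix A. Vandermonde systems with geometric growth

**Lemma A.1.** *Fix $\tau>1$, $C_0\ge1$ and $m$. Let $z_0,\dots,z_N$ satisfy $C_0^{-1}\le|z_p|\tau^{-p}\le C_0$. Suppose that $|z_p-z_r|\ge|z_p|/C_0$ whenever $z_p\ne z_r$. Put*
$$v_l=\prod_{p<l}|z_p|,\qquad w_l=\tau^{l/2}v_l.$$
*Let $y_l=\sum_z\pi_z(l)z^l$, where $z$ runs over the distinct numbers in the list and $\deg\pi_z$ is less than the multiplicity of $z$. If $|y_l|\le w_l$ for $0\le l\le N$, then*
$$|\pi_{z_p}(l+k)\,z_p^l|\le Ce^{-c(l-p)^2}w_l,\qquad0\le l,p\le N,\quad0\le k<m.$$
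*The constants depend only on $\tau$, $C_0$ and $m$.*

*Proof.* Let $\chi(\zeta)=\prod_r(1-\zeta/z_r)=\sum_s\chi_s\zeta^s$. For $0\le p\le N+1$,
$$|\chi(\zeta)|=\frac{|\zeta|^p}{v_p}\prod_{r<p}\Big|1-\frac{z_r}\zeta\Big|\prod_{r\ge p}\Big|1-\frac\zeta{z_r}\Big|.$$
If $|\zeta|\asymp\tau^p$, the $r$-th factor is $1+O(\tau^{-|r-p|})$. Cauchy's estimate on $|\zeta|=\tau^s$ therefore gives $|\chi_s|\le C/v_s$.

Fix $p\le N$, and let $\mathcal C$ be the circle $|\zeta-z_p|=|z_p|/(2C_0)$. On $\mathcal C$ each factor is also bounded below, so
$$|\chi(\zeta)|\ge c\,|\zeta|^p/v_p .$$

The rational function $Y(\zeta)=\sum_{l\ge0}y_l\zeta^{-l-1}$ satisfies
$$\pi_z(l)z^l=\operatorname*{Res}_{\zeta=z}\zeta^lY(\zeta),\qquad\zeta\chi(\zeta)Y(\zeta)=\sum_{r=0}^Ny_r\sum_{s>r}\chi_s\zeta^{s-r}.$$
For each $r<p$, replace $\sum_{s>r}$ by $-\sum_{s\le r}$. This changes $Y$ by a multiple of $\zeta^{-r-1}$, and so leaves the residues at $z_p$ unchanged. Call the new function $\tilde Y$.

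On $\mathcal C$, the $r$-th term of $\zeta\chi\tilde Y$ has modulus at most
$$C\tau^{r/2}\sum_{s>r}\prod_{j=r}^{s-1}\Big|\frac\zeta{z_j}\Big|\le C\tau^{p-r/2}\qquad(r\ge p),$$
$$C\tau^{r/2}\sum_{s\le r}\prod_{j=s}^{r-1}\Big|\frac{z_j}\zeta\Big|\le C\tau^{r/2}\qquad(r<p).$$
These bounds sum to at most $C\tau^{p/2}$. Hence $|\tilde Y(\zeta)|\le Cw_p|\zeta|^{-p-1}$ on $\mathcal C$. Integrating $\zeta^{l+k}\tilde Y$ over $\mathcal C$, we get
$$|\pi_{z_p}(l+k)z_p^l|\le Cw_p\max_{\mathcal C}|\zeta|^{l-p}.$$

Finally, let $h=|l-p|$. The quantity $v_p|\zeta|^{l-p}/v_l$ is a product of $h$ ratios, bounded in turn by $C,C\tau^{-1},\dots,C\tau^{-(h-1)}$. Thus
$$w_p|\zeta|^{l-p}\le C^h\tau^{-h(h-1)/2}w_l,$$
which proves the lemma. ∎

## Appendix B. Small values of lacunary polynomials

We use three published facts, each with absolute constants.

- **(F1)** [6, §1.2] If $P$ is a nonzero complex polynomial of degree $M$, then the set $\{x\in\mathbb R:|P'/P|>y\}$ has length at most $CM/y$.
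- **(F2)** [2] Let $F$ be a sum of at most $N+1$ terms $q\,e^{\imath\omega z}$ with $|\omega|\le\Lambda$, where $N\ge1$. Then the maximum of $|F|$ on a disc of radius $9r$ is at most $e^{C(N+\Lambda r)}$ times its maximum on the concentric disc of radius $r$.
- **(F3)** (Landau's lemma [3, §3.9].) Let $F$ be holomorphic with $|F|<e^M|F(z_0)|$ on $|z-z_0|\le\varrho$, where $M>1$. Then on $|z-z_0|\le\varrho/4$,
$$\frac{F'}{F}(z)=\sum\frac1{z-z_k}+O(M/\varrho),$$
the sum being over the zeros of $F$ with $|z_k-z_0|\le\varrho/2$.

**Lemma B.1.** *Let $F\not\equiv0$ be as in (F2), and let $J$ be a real interval of length at least $N/\Lambda$. Then*
$$\big|\{x\in J:|F'/F|>y\Lambda\}\big|\le C|J|/y .$$
*If $F$ is $2\pi$-periodic, this also holds for $J=[0,2\pi)$.*

*Proof.* Let $|J|=2r$, and let $z_0$ maximize $|F|$ on the closed disc with diameter $J$. By (F2), we may apply (F3) with $\varrho=8r$ and $M=C\Lambda r$. By Jensen's formula the sum has at most $CM$ terms, and the error term is $O(\Lambda)$. For large $y$ the claim now follows from (F1), and for bounded $y$ it is trivial. In the periodic case, apply the claim to a union of sufficiently many periods. ∎

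The next proof removes one frequency at a time, as in Nazarov's proof of Turán's lemma [6]. We then use lacunarity to make the losses at distant steps nearly independent.

**Lemma B.2.** *Let $Q(x)=\sum_{l=0}^Nq_le^{\imath R_lx}$, where $N\ge2$ and $\max|q_l|=1$. Suppose that the positive integers $R_l$ satisfy $R_{l+1}\ge\lambda R_l$ for some $\lambda>1$. Then, with $C=C(\lambda)$,*
$$\mu\{|Q|<e^{-CN}\}\le CN^{-2}.$$

*Proof.* Choose $p$ with $|q_p|=1$. Put $F_N=Q$, and $F_{l-1}=F_l+\imath F_l'/R_l$ for $p<l\le N$. Then $F_l$ has frequencies among $R_0,\dots,R_l$, and
$$|Q|=|F_p|\Big/\prod_{l>p}X_l,\qquad X_l=\Big|\frac{F_{l-1}}{F_l}\Big|\le1+\frac{|F_l'|}{R_l|F_l|}.$$

1. *A lower bound for $F_p$.* Its coefficients have modulus at most $1$, and its top coefficient has modulus at least $c_0=\prod_{k\ge1}(1-\lambda^{-k})$. Choose an integer $b$ with $\sum_{k\ge1}\lambda^{-bk}\le c_0/2$. Then $|F_p^{(b)}|\ge c_0R_p^b/2$ everywhere. Apply Lemma B.1 with $y=N^2$ to $F_p,\dots,F_p^{(b-1)}$. We obtain $|F_p|\ge c_0N^{-2b}/2$ outside a set of measure $CN^{-2}$.

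2. *Discretization.* Let $Y_l$ be the number of integers $k\in[0,3\log N]$ for which $|F_{l-1}|>e^k|F_l|$. By Lemma B.1, outside a set of measure $CN^{-2}$ all the $X_l$ are at most $N^3$, and there $X_l\le e^{Y_l}$. Each function $|F_{l-1}|^2-e^{2k}|F_l|^2$ is a trigonometric polynomial of degree at most $R_l$. So $Y_l$ has at most $CR_l\log N$ discontinuities.

3. *Separation of scales.* Let $\mathcal P_l$ be the finest partition of $[0,2\pi)$ into $2^j$ equal intervals of length at least $N/R_l$, or the trivial partition if there is none. These partitions are nested, and their intervals have length at most $2N/R_l$. By Lemma B.1, the mean of $e^{Y_l/2}$ over each interval of $\mathcal P_l$ is at most an absolute constant $C_1$.

   Put $h=\lceil5\log_\lambda N\rceil$. For $l+h\le N$, redefine $Y_l$ to be zero on those intervals of $\mathcal P_{l+h}$ where it is not constant. For each $l$ this affects a set of measure at most $CN\lambda^{-h}\log N\le CN^{-3}$. The modified $Y_l$ is constant on the intervals of $\mathcal P_{l+h}$.

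4. *Summation.* Fix a residue class modulo $h$. Averaging successively from the finest partition to the coarsest, we get
$$\int\exp\Big(\frac12\sum_{l\text{ in the class}}Y_l\Big)d\mu\le C_1^{N/h+1}.$$
By Markov's inequality, the sum over the class is at most $C(N/h+\log N)$ outside a set of measure $N^{-3}$.

Adding the $h$ classes, we have $\sum_lY_l\le CN$ outside a set of measure $CN^{-2}$. Together with steps 1–3, this proves the lemma. ∎
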